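# The space-time Martin boundary of critical branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all nonnegative space-time harmonic functions of every critical Galton–Watson process, and of every critical continuous-state branching process that dies out in finite time. No moment or regularity assumption is made. Extremal functions other than 1 and $x$ exist if and only if the offspring law, or the tail of the Lévy measure, integrates $e^{\varepsilon\sqrt r}$ for some $\varepsilon>0$. An exact integral test says which ones exist. For Galton–Watson processes we also obtain the asymptotics of $P(Z_N=y)$ for $y$ of order $N^2$, and the local limit of the tree conditioned on this event.

## 1. Introduction

### 1.1 The problem

Let $Z$, with law $P_x$ when started from $x$, be one of the following.

**(GW)** A Galton–Watson process with offspring variable $\xi$, where $E\xi=1$ and $P(\xi=1)<1$. Put $D=\{(n,x):P_1(Z_n=x)>0\}$.

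**(CB)** A continuous-state branching process with mechanism
$$\psi(q)=\tfrac12\sigma^2q^2+\int_0^\infty(e^{-qr}-1+qr)\,\pi(dr),$$
where $\int (r\wedge r^2)\,\pi(dr)<\infty$ and $\int^\infty dq/\psi(q)<\infty$. Put $D=[0,\infty)^2$.

A Borel function $h:D\to[0,\infty)$ is *(space-time) harmonic* if
$$h(s,x)=E_x\,h(t,Z_{t-s})\qquad\text{for }(s,x)\in D,\ t\ge s.$$
The associated Doob transforms are the ways of conditioning $Z$ on its remote future. The extremal harmonic functions form the minimal space-time Martin boundary.

Liu, Ren and Yang [LRY] describe the stationary measure of a CB process. They also show that conditioning on extinction at a remote time, like conditioning on survival, gives the transform by $h=x$. We ask for *all* the transforms.

### 1.2 Previous results

The question is classical; see [AN, §II.9]. To my knowledge, the critical case has been settled only for models with explicit transition probabilities.

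- Overbeck [O] treated the Feller diffusion and continuous-time binary branching.
- Abraham, Bouaziz and Delmas [ABD] treated geometric offspring. They found new local limits by conditioning on $Z_N=y_N\asymp N^2$.
- Abraham, Delmas and He [ADH] treated Brownian trees, as a first step towards general branching mechanisms.

For general critical offspring laws, the asymptotics of $P_1(Z_N=y)$ are known for $y=O(N)$ under finite variance [KNS, NV2], and for $y=o(N^2)$ under an exponential moment [NV1]. In these ranges the conditioned tree converges to Kesten's tree [AD1]. For supercritical processes, Abraham and Delmas [AD2] obtain the complete boundary when the offspring law is bounded or geometric.

### 1.3 Results

Define $\Pi,\beta,\gamma$ as follows.

| | $\Pi$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| GW | law of $\xi$ | $E\binom\xi2$ | $E\binom\xi3-\beta^2$ |
| CB | $\pi$ | $\frac12\sigma^2+\frac12\int r^2\pi(dr)$ | $\frac16\int r^3\pi(dr)$ |

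If $\int_1^\infty r^j\,\Pi(dr)=\infty$ for some $j$, put $\Theta=\{0\}$. Otherwise put $\kappa=\kappa(\theta)=\gamma\theta/\beta$ and
$$\Theta=\{0\}\cup\Big\{\theta>0:\ \int_1^\infty r^{1/4-\kappa(\theta)/2}\,e^{2\sqrt{\theta r}}\,\Pi(dr)<\infty\Big\}.\tag{1}$$
This is an interval with right endpoint
$$\theta_c=\sup\Big\{\theta\ge0:\int_1^\infty e^{2\sqrt{\theta r}}\,\Pi(dr)<\infty\Big\}.$$

If $\xi$ is bounded, with largest value $B$, let $h_\infty(n,x)=\mathbf 1_{\{x=B^n\}}/P_1(Z_n=B^n)$. Its transform $Q^\infty$ gives the full $B$-ary tree. We use $0\cdot\infty=0$ throughout.

**Theorem 1 (GW and CB).** *There are functions $H_\theta$, $\theta\in\Theta$, vanishing only at $0$, such that $h_\theta(t,x)=e^{-\beta\theta t}H_\theta(x)$ is harmonic. We have $H_0(x)=x$, and for $\theta>0$,*
$$H_\theta(x)\sim\frac{\eta_\theta}{2\sqrt\pi\,\theta}\,(\theta x)^{1/4-\kappa/2}\,e^{2\sqrt{\theta x}}\qquad(x\to\infty),\tag{2}$$
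*where $\eta_\theta=e^{-\theta/2}$ in case GW and $\eta_\theta=1$ in case CB. Every harmonic function has a unique representation*
$$h=c_0+\int_\Theta h_\theta\,\nu(d\theta)+c_\infty h_\infty,\tag{3}$$
*with $c_0,c_\infty\ge0$ and $\nu$ a positive measure. The last term is present only in case GW with bounded offspring. In particular, the extremal functions are the multiples of $1$, of the $h_\theta$, and of $h_\infty$ when it is present.*

*Under the $h_\theta$-transform $Q^\theta$, almost surely,*
$$\liminf_{t\to\infty}\frac{Z_t}{(\beta t)^2}\ge\theta\quad\text{if }\theta>0,\qquad\quad \limsup_{t\to\infty}\frac{Z_t}{(\beta t)^2}\le\theta\quad\text{if }\theta<\theta_c.\tag{4}$$

Thus $\theta_c=0$ if and only if the transform by $x$ (the Q-process, or Kesten's tree) is the only transform that survives almost surely. This covers infinite variance, power tails, lognormal tails, and tails $e^{-r^a}$ with $a<1/2$.

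**Theorem 2 (GW).** *Let $d=\gcd\{j:P(\xi=j)>0\}$. Fix $x\ge1$ and a compact set $J\subset(0,\theta_c)$. As $N\to\infty$, uniformly over multiples $y$ of $d$ such that $\theta:=y/(\beta N)^2\in J$,*
$$P_x(Z_N=y)\sim\frac{d\,e^{\theta/2}H_\theta(x)}{(\beta N)^2}\Big(\frac{y}{\beta N}\Big)^{\kappa(\theta)}\exp\Big(-\frac y{\beta N}\Big).$$

**Theorem 3 (GW).** *Suppose $y_N\ge1$, $P_1(Z_N=y_N)>0$ and $y_N/(\beta N)^2\to\theta$. If $0\le\theta<\theta_c$, the tree conditioned on $Z_N=y_N$ converges locally in law to $Q^\theta$. If $\xi$ is bounded, this holds for every $\theta\in[0,\infty]$.*

For bounded offspring this identifies the whole Martin boundary, and shows that all its points are minimal. For unbounded offspring and $\theta\ge\theta_c$ we do not claim convergence, although every locally finite limit is described by (3).

**Method.** We expand $h$ according to the number of ancestors whose descendants survive. Such expansions are visible in the explicit formulas of [O, ABD]. Criticality makes the coefficients completely monotone in time, which reduces the problem to the eigenvectors of a triangular matrix. The main step is their uniqueness. We prove it by comparing a chain with its translates, in the spirit of the Choquet–Deny theorem. Theorem 2 follows Cramér's change-of-measure strategy, with $H_\theta$ in place of exponentials.

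Below, $c$ and $C$ are positive constants that may change from line to line. Inequalities between formal power series are coefficientwise.

## 2. Reduction to an eigenvector problem

In case GW, put $e_k(x)=\binom xk$ and $g_j=E\binom\xi j$.

In case CB, $E_xe^{-qZ_t}=e^{-xu_t(q)}$, where $\partial_tu_t=-\psi(u_t)$ and $u_t(q)=\int(1-e^{-qy})\,\mu_t(dy)$. The measure $\mu_t$ has finite mass $\varphi(t)=u_t(\infty)$, and $\varphi(t)\to0$ as $t\to\infty$ (see [LRY, §2]). Put $e_k(x)=x^k/k!$ and $g_j=\int e_j\,d\mu_1$.

In both cases $g_1=1$, $g_2>0$, and $g_j\in[0,\infty]$. Define
$$g(s)=\sum_{j\ge1}g_js^j,\qquad G(k,l)=[s^l]\,g(s)^k\quad(k,l\ge1).$$
The matrix $G$ is upper triangular, with $G(k,k)=1$ and $G(k,k+1)=kg_2$. The formal identity $E_x(1+s)^{Z_1}=(1+g(s))^x$ in case GW, or $E_xe^{sZ_1}=e^{xg(s)}$ in case CB, gives
$$E_x\,e_l(Z_1)=\sum_ke_k(x)\,G(k,l).\tag{5}$$

Put $n(k)=\min\{n:P_1(Z_n\ge k)>0\}$ in case GW, and $n(k)=0$ in case CB. Note that $G(k,l)>0$ implies $n(l)\le n(k)+1$.

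**Lemma 4.** *Let $h$ be harmonic. There are finite numbers $c_0\ge0$ and $a_n(k)\ge0$, for integers $k\ge1$ and $n\ge n(k)$, such that*
$$h(n,x)=c_0+\sum_{k\ge1}a_n(k)e_k(x)\quad\text{on }D,\qquad a_n(k)=\sum_lG(k,l)\,a_{n+1}(l).\tag{6}$$

*Proof.* **CB.** Since $Z_t$ is compound Poisson,
$$e^{x\varphi(t)}h(n,x)=\sum_{k\ge0}\frac{x^k}{k!}\int h(n+t,y)\,\mu_t^{*k}(dy).$$
Hence $h(n,\cdot)$ extends to an entire function. Letting $t\to\infty$ shows that its Taylor coefficients are nonnegative. Now use (5) and compare coefficients in $h(n,x)=E_xh(n+1,Z_1)$.

**GW.** Let $q_j=P_1(Z_j=0)$, so that $q_1>0$ and $q_j\uparrow1$. For $N>n\ge n(k)$ and $k\ge0$, put
$$a_n^N(k)=E_k\big[h(N,Z_{N-n});\ \text{all $k$ ancestors have descendants at time }N-n\big].$$
For $(n,x)\in D$,
$$h(n,x)=\sum_{k=0}^x\binom xkq_{N-n}^{\,x-k}\,a_n^N(k).$$
So each $a_n^N(k)$ is bounded in $N$. Along a diagonal subsequence they converge to limits $a_n(k)$. These satisfy the first identity in (6), with $c_0=h(1,0)$.

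Decomposing over the first generation gives the recursion in (6) for $a^N$, with $g_j$ replaced by $E\big[\binom\xi jq_{N-n-1}^{\xi-j}\big]$. These numbers increase to $g_j$. Fatou's lemma gives $a_n(k)\ge (Ga_{n+1})(k)$. On the other hand, (5) and harmonicity give
$$\sum_{k\ge1}\binom xk(Ga_{n+1})(k)=h(n,x)-c_0=\sum_{k\ge1}\binom xka_n(k).$$
So equality holds for every $k\le x$. ∎

A *$\lambda$-eigenvector* is a nonzero sequence $a:\{1,2,\dots\}\to[0,\infty)$ with $Ga=e^\lambda a$.

**Lemma 5.** *There is a finite measure $m$ on $[0,\infty)$, and a measurable family $v^\lambda$ of $\lambda$-eigenvectors defined for $m$-almost every $\lambda$, such that*
$$a_n(k)=\int e^{-\lambda n}v^\lambda_k\,m(d\lambda)+a_n^*(k).$$
*The remainder $a^*$ vanishes except in case GW with bounded offspring. In that case it contributes a nonnegative multiple of $h_\infty$ to (6).*

*Proof.* Because $g_1=1$, the matrix $G-I$ is nonnegative. Induction from (6) gives
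$$\sum_{i=0}^j(-1)^i\binom ji a_{n+i}(k)=\big((G-I)^ja_{n+j}\big)(k)\ge0.$$
All these sums are finite, since $(G-I)^j\le G^j$. By Hausdorff's moment theorem, $(a_{n(k)+i}(k))_{i\ge0}$ is the moment sequence of a measure on $[0,1]$. Separating its atom at $0$, we obtain
$$a_n(k)=\int_{[0,\infty)}e^{-\lambda n}m_k(d\lambda)+a_n^*(k),$$
where $a_n^*(k)\ge0$ vanishes unless $n=n(k)$.

Insert this in (6) for $n>n(k)$. Uniqueness in the moment problem gives $m_k=e^{-\lambda}\sum_lG(k,l)m_l$. Since $G(k,k+1)>0$, every $m_k$ is absolutely continuous with respect to $m:=m_1$. Take $v_k^\lambda=dm_k/dm$.

By subtraction, $a^*$ also satisfies the recursion in (6). In case CB, or if $\xi$ is unbounded, $n(k)\le1$ for all $k$. Then $a_2^*=0$, and so $a^*=0$.

Suppose now that $\xi$ has largest value $B$. Then $a_n^*(k)>0$ requires $B^{n-1}<k\le B^n$. Assume $a_n^*(k)>0$ for some $k<B^n$. Start a chain at $K_n=k$, with transition probabilities $G(j,l)a^*_{N+1}(l)/a^*_N(j)$ at time $N$. The sequence $K_N/B^N$ is nonincreasing and exceeds $1/B$. Hence $K_N\to\infty$ and $K_{N+1}/K_N\to B$.

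The entry $G(j,l)$ is a weighted sum over compositions of $l$ into $j$ parts from $\{1,\dots,B\}$. Put $\delta=Bj-l$. At least $j-\delta$ parts equal $B$. Lowering one of them to $B-1$ gives a composition of $l-1$, and each such composition arises in at most $\delta+1$ ways. Also $G(j+1,l+1)\ge G(j,l)$ for all $j,l$, because $g\ge s$. Therefore
$$G(j+1,l)\ge G(j,l-1)\ge\frac{g_{B-1}}{g_B}\,\frac{j-\delta}{\delta+1}\,G(j,l).$$
Using $G^{N-n}(k+1,j+1)\ge G^{N-n}(k,j)$ and then Fatou's lemma, we get
$$a_n^*(k+1)\ge a_n^*(k)\,E\,\frac{G(K_N+1,K_{N+1})}{G(K_N,K_{N+1})}\longrightarrow\infty\qquad(N\to\infty).$$
This is a contradiction. So $a_n^*$ is supported on $\{B^n\}$, and $a_n^*(B^n)=a_0^*(1)/P_1(Z_n=B^n)$. ∎

## 3. The eigenvectors of $G$

Since $G(k,k)=1$ and $G(k,k+1)>0$, the $0$-eigenvectors are the multiples of $a^0=(1,0,0,\dots)$.

Let $\lambda>0$ and $\rho=e^\lambda$. Every $\lambda$-eigenvector $a$ is strictly positive. Indeed, $a_k>0$ forces $a_l>0$ for some $l>k$, and $a_{k+1}>0$ forces $a_k>0$. Since $\sum_j g_ja_j=\rho a_1$, **no $\lambda$-eigenvector exists if some $g_j$ is infinite.**

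Assume for the rest of this section that all $g_j$ are finite. Put
$$\beta=g_2,\qquad\gamma=g_3-g_2^2,\qquad\theta=\lambda/\beta,\qquad\kappa=\gamma\theta/\beta.$$
This agrees with §1; for CB it is checked in §4. Fix an integer $k_0\ge2|\kappa|+2$ and set
$$b_k=b_k(\theta)=\frac{\theta^{k-1}}{\Gamma(k+\kappa)}\quad(k\ge k_0),\qquad b_k=1\quad(k<k_0).$$

**Proposition 6.** *A $\lambda$-eigenvector exists if and only if*
$$\sum_jg_jb_j<\infty.\tag{7}$$
*It is then unique up to a factor, and can be normalised so that $a_k^\theta=b_k(1+O(1/k))$. If (7) holds at $\theta'$, this estimate is uniform for $\theta$ in compact subsets of $(0,\theta')$, and each $a_k^\theta$ is continuous there.*

Let $\hat G$ be the matrix built like $G$ from the cubic $\hat g(s)=s+g_2s^2+g_3s^3$. The proof shows that $\hat G$ controls the decay of every eigenvector of $G$, however fast the $g_j$ grow.

### Step 1. The sequence $b$ is almost an eigenvector of $\hat G$

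We claim that for every $M>1$,
$$\frac{\hat G(k,k+i)\,b_{k+i}}{b_k}\le C_MM^{-i},\qquad \frac{(\hat Gb)_k}{b_k}=\rho+O(k^{-2}).\tag{8}$$
The rows of $\hat G$ have finite support, so we may assume $k\ge k_0$. The first expression in (8) equals $A_k(i)B_k(i)$, where
$$A_k(i)=[z^i]\Big(1+\frac{\lambda z}k+\frac{g_3\theta^2z^2}{k^2}\Big)^k,\qquad B_k(i)=\prod_{t=0}^{i-1}\Big(1+\frac{\kappa+t}k\Big)^{-1}.$$
Cauchy's estimate on $|z|=M$ gives, for every $M$,
$$A_k(i)=[z^i]\,e^{\lambda z}\Big(1+\frac{(g_3\theta^2-\lambda^2/2)z^2}k\Big)+O(M^{-i}k^{-2}).$$
Each factor of $B_k(i)$ is at most $2$, which proves the first claim. Taylor's formula in $1/k$ gives
$$B_k(i)=1-\frac{\kappa i+i(i-1)/2}k+O(3^ik^{-2}).$$
Summing over $i$,
$$\frac{(\hat Gb)_k}{b_k}=\rho\Big(1+\frac{g_3\theta^2-\lambda^2-\kappa\lambda}k\Big)+O(k^{-2}).$$
The term in $1/k$ vanishes, because $g_3\theta^2-\lambda^2=\gamma\theta^2=\kappa\lambda$.

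### Step 2. A chain attached to an eigenvector

Let $a$ be any $\lambda$-eigenvector. With $U_r(i)=[s^i]\,(g(s)/s-1)^r$, we have $G(k,l)=\sum_r\binom krU_r(l-k)$. Start from $K_0=1$. Given the past and $K_n=k$, choose $(R_n,K_{n+1})=(r,l)$ with probability
$$\binom krU_r(l-k)\,\frac{a_l}{\rho\,a_k}.\tag{9}$$
One may think of $K_n$ lines of descent, of which $R_n$ split.

Given the past, $R_n=0$ has probability $1/\rho$. Also $K_{n+1}\ge K_n+R_n$. Hence $\liminf K_n/n>0$ almost surely.

Next, $g\circ g\ge s+2(g-s)$, so $\sum_r2^r\binom krU_r(l-k)\le G^2(k,l)$. This gives $E\,2^{R_n}\le\rho$, and hence $R_n=O(\log n)$ almost surely. In particular,
$$R_n/K_n\to0\quad\text{and}\quad\sum_nR_n^2/K_n^2<\infty\qquad\text{a.s.}\tag{10}$$

Since $(1-r/k)\binom kr=\binom{k-1}r$, for each $m$ the process
$$\frac{a_{K_n-1}}{a_{K_n}}\prod_{j=m}^{n-1}\Big(1-\frac{R_j}{K_j}\Big),\qquad n\ge m,$$
is a nonnegative martingale on $\{K_m\ge2\}$. Almost surely, each of these martingales is bounded. The eigenvector equation gives $(\rho-1)a_{k-1}\ge\beta(k-1)a_k$. Take $m$ so large that $K_m\ge2$ and $R_j\le K_j/2$ for $j\ge m$. Then (10) yields
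$$\sup_n\ K_n\exp\Big(-\sum_{j<n}\frac{R_j}{K_j}\Big)<\infty\qquad\text{a.s.}\tag{11}$$

### Step 3. The chain eventually uses only $\hat G$

Put $\varepsilon(k)=1-(\hat Ga)_k/(\rho a_k)$. Since $s\le\hat g\le g$,
$$g^k-\hat g^k\le k(g-\hat g)g^{k-1}\le k\sum_{i\ge3}g_{i+1}\,g^{k+i}.$$
Pairing coefficients with $a$ gives
$$\varepsilon(k)\le k\sum_{i\ge3}g_{i+1}\frac{a_{k+i}}{a_k}.\tag{12}$$

Define
$$W_n=\prod_{j<n}\binom{K_j+3}{R_j}\Big/\binom{K_j}{R_j}.$$
The $j$th factor equals $\prod_{t=1}^3\big(1-R_j/(K_j+t)\big)^{-1}$, which is at least $\exp(3R_j/K_j-9R_j/K_j^2)$. By (10) and (11),
$$\inf_nW_n/K_n^3>0\qquad\text{a.s.}\tag{13}$$

Fix $i\ge3$. Translate a path $(k_j,r_j)$ to $(k_j+i,r_j)$. This leaves the factors $U_r$ in (9) unchanged, and $\binom{k_j+3}{r_j}\le\binom{k_j+i}{r_j}$. Summing over paths,
$$E\Big[W_n\frac{a_{K_n+i}}{a_{K_n}}\Big]\le\frac{(G^na)_{1+i}}{\rho^na_1}=\frac{a_{1+i}}{a_1}.$$
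With (12), this gives
$$E\Big[\frac{W_n\,\varepsilon(K_n)}{K_n}\Big]\le\sum_{i\ge3}\frac{g_{i+1}a_{i+1}}{a_1}\le\rho.$$
So $\sum_{n\ge1} n^{-2}W_n\varepsilon(K_n)/K_n<\infty$ almost surely. By (13) and $\liminf K_n/n>0$, it follows that
$$\sum_n\varepsilon(K_n)<\infty\qquad\text{a.s.}$$

Mark each step $k\to l$ with probability $1-\hat G(k,l)/G(k,l)$, using independent randomness. Given the past, step $n$ is marked with probability $\varepsilon(K_n)$. By the conditional Borel–Cantelli lemma, only finitely many steps are marked. Hence, from some starting state, there is positive probability of no mark at all.

From state $k$ this probability is $\hat a_k/a_k$, where $\hat a$ is the decreasing limit of $\rho^{-n}\hat G^na$. Thus $\hat a\ne0$ and $\hat a\le a$. The rows of $\hat G$ have finite support, so $\hat G\hat a=\rho\hat a$. As at the start of this section, $\hat a$ is strictly positive.

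### Step 4. Necessity of (7), and uniqueness

For $l>k$ put
$$p(k,l)=\frac{\hat G(k,l)\,b_l}{(\rho-1)\,b_k}.$$
The functions $w=a/b$ and $\hat w=\hat a/b$ satisfy $pw\le w$ and $p\hat w=\hat w$. Since $\inf_kp(k,k+1)>0$, there is $C_0\ge1$ such that
$$w(k+1)\le C_0w(k),\qquad\hat w(k+1)\le C_0\hat w(k).$$

By (8), the row sums of $p$ are $1+O(k^{-2})$. Their product along any strictly increasing path therefore lies between two positive constants. Run the chain with the normalised kernel from $1$, and let $V_l$ be its first value in $[l,\infty)$. This takes at most $l$ steps, so
$$c\,Ew(V_l)\le w(1),\qquad\hat w(1)\le C\,E\hat w(V_l).$$
Each site is visited at most once. So (8) gives $P(V_l=l+i)\le C_MM^{-i}$ for every $M>1$, uniformly in $l$.

Taking $M>C_0$ gives $\hat w(1)\le C\hat w(l)$. Next choose $L$ with $P(V_l\le l+L)\ge\frac12$ for all $l$. This gives $w(1)\ge c\,C_0^{-L}w(l+L)$. We have proved
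$$c\,b\le\hat a\le a\le C\,b.\tag{14}$$
Since $\sum_jg_ja_j=\rho a_1$, condition (7) follows.

Let $a'$ be another $\lambda$-eigenvector, and put $t=\inf_ka_k/a'_k$. If $a-ta'\ne0$, then $a-ta'$ is a $\lambda$-eigenvector. Applying (14) to it and to $a'$ gives $a-ta'\ge ca'$, which contradicts the definition of $t$. So $a=ta'$.

### Step 5. Existence

Assume (7). For $k\ge k_0$ put
$$\omega_k(i)=\frac{b_{k+i}}{b_k}=\prod_{t=0}^{i-1}\frac\theta{k+\kappa+t}.$$
This is submultiplicative in $i$, and $\omega_k(i)\le\omega_{k_0}(i)\le Cb_{i+1}$. The ratio $\omega_k(i)/\omega_{k_0}(i)$ is nonincreasing in $i$. Hence, for fixed $m$,
$$T_m(k):=\sum_{i\ge m}g_{i+1}\omega_k(i)\le C\,\frac{\omega_k(m)}{\omega_{k_0}(m)}\sum_jg_jb_j=O(k^{-m}).\tag{15}$$
By submultiplicativity,
$$0\le\frac{(Gb-\hat Gb)_k}{b_k}\le k\,T_3(k)\,\big(1+T_1(k)\big)^{k-1}=O(k^{-2}).$$
The bounds on $\omega_k$, together with $b_{k+1}\le Cb_k$, also give $b_{k+l}\le Cb_kb_l$ for all $k,l\ge1$. So $(Gb)_k\le C^k(\sum_jg_jb_j)^k<\infty$ for every $k$.

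Thus the kernel $\tilde p(k,l)=G(k,l)b_l/((\rho-1)b_k)$, $l>k$, has finite positive row sums $S(k)=1+O(k^{-2})$. Let $Y$ be the strictly increasing chain with kernel $\tilde p(k,l)/S(k)$, and put
$$w(k)=E\Big[\prod_{n\ge0}S(Y_n)\ \Big|\ Y_0=k\Big].$$
Then $\tilde pw=w$ and $w(k)=1+O(1/k)$. So $a^\theta=bw$ is the required eigenvector.

Finally, suppose (7) holds at $\theta'$. On a compact subset of $(0,\theta')$ we can use a common $k_0$, and $b(\theta)\le Cb(\theta')$. All estimates in Steps 1 and 5 are then uniform. Let $\theta_n\to\theta$ in this set. By dominated convergence, every pointwise subsequential limit of $a^{\theta_n}$ is a $\beta\theta$-eigenvector. It is asymptotic to $b(\theta)$, so it equals $a^\theta$. This proves continuity, and Proposition 6. ∎

## 4. Proof of Theorem 1

**Asymptotics.** The modified Bessel function satisfies
$$\sum_{k\ge0}\frac{y^k}{k!\,\Gamma(k+\kappa)}=y^{(1-\kappa)/2}I_{\kappa-1}(2\sqrt y)\sim\frac{y^{1/4-\kappa/2}e^{2\sqrt y}}{2\sqrt\pi}.$$
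Consecutive terms have ratio $y/((k+1)(k+\kappa))$, so the sum is concentrated on $k=(1+o(1))\sqrt y$. Also $\binom xk\le x^k/k!$, and the ratio of these two quantities tends to $e^{-\theta/2}$ when $k\sim\sqrt{\theta x}$. Hence $\sum_kb_ke_k(x)$ is asymptotic to the right side of (2).

Whenever $a^\theta$ exists, define
$$H_\theta(x)=\sum_{k\ge1}a_k^\theta\,e_k(x).$$
Then $H_0(x)=x$, and (2) holds for $\theta>0$.

**The eigenvector $a^\theta$ exists exactly for $\theta\in\Theta$.** In case GW, all $g_j$ are finite exactly when $\xi$ has all moments. Then $\sum_jg_jb_j=E\sum_jb_je_j(\xi)$, so (7) is the test in (1).

In case CB, suppose first that $\int_1^\infty r^j\pi(dr)=\infty$. Let $T$ be the time of the first jump larger than $1$. Then $P_1(T\le1)>0$, and on this event the jump has law proportional to $\pi|_{(1,\infty)}$. Since $Z$ is a martingale, Jensen's inequality gives $E_1Z_1^j\ge E_1[Z_T^j;T\le1]=\infty$. By (5), some $g_i$ is infinite, so only $\lambda=0$ occurs.

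Otherwise $\psi$ is smooth on $[0,\infty)$. Write its formal Taylor series as $\psi(-s)=\sum_{j\ge2}\psi_js^j$. Then $\psi_2=\beta$, $\psi_3=\gamma$, and $\psi_j=\int e_j\,d\pi$ for $j\ge3$.

Let $G_t$ be defined like $G$, with $\mu_t$ in place of $\mu_1$. The equation $\partial_tu_t=-\psi(u_t)$ gives $G_t=e^{tA}$, where $A(k,k+i)=k\psi_{i+1}$ for $i\ge1$ and the other entries vanish. In particular
$$g_2=\beta,\qquad g_3=\gamma+\beta^2,\qquad g_j\ge\psi_j.$$
So (7) implies $\sum_j\psi_jb_j<\infty$. Conversely, if this sum is finite, estimate (15) with $\psi_j$ in place of $g_j$ and $m=1$ gives $Ab\le Cb$. Then $Gb\le e^Cb$, which implies (7). By the asymptotics above, $\sum_j\psi_jb_j<\infty$ is the test in (1).

In both cases, Proposition 6 also shows that $H_\theta(x)$ is continuous in $\theta\in(0,\theta_c)$, and that (2) is locally uniform there.

**Harmonicity.** By (5), $E_xH_\theta(Z_1)=e^{\beta\theta}H_\theta(x)$. In case CB, $G_t$ commutes with $G$ and increases with $t$. So $G_ta^\theta$ is finite and is a $\beta\theta$-eigenvector. By uniqueness it equals $\chi(t)a^\theta$, where $\chi$ is monotone and multiplicative. Hence $\chi(t)=e^{\beta\theta t}$, and $h_\theta$ is harmonic at all times.

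**Representation.** Lemmas 4 and 5 and Proposition 6 give (3) at integer times. Harmonicity extends it to all times.

For uniqueness, note that $c_0=h(1,0)$. Fix $x>0$, with $P(\xi=x)>0$ in case GW. For $n\ge2$ we have $(n,x)\in D$ and
$$h(n,x)-c_0=\int e^{-\beta\theta n}H_\theta(x)\,\nu(d\theta).$$
These moments determine $\nu$, and then $c_\infty$ is determined.

**Growth.** Let $\theta\ne\theta'$ belong to $\Theta$. Under $Q^\theta$, the process $(h_{\theta'}/h_\theta)(t,Z_t)$ is a nonnegative martingale, so it is almost surely bounded. By (2), its logarithm is
$$2(\sqrt{\theta'}-\sqrt\theta)\sqrt{Z_t}-\beta(\theta'-\theta)t+O(\log(2+Z_t)).$$
Thus $\beta(\sqrt\theta+\sqrt{\theta'})/2$ is an upper bound for $\limsup\sqrt{Z_t}/t$ when $\theta'>\theta$. It is a lower bound for $\liminf\sqrt{Z_t}/t$ when $\theta'<\theta$. Letting $\theta'\to\theta$ proves (4). ∎

## 5. Proof of Theorem 2

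It suffices to consider sequences along which $\theta=y/(\beta N)^2$ converges to some $\theta_*\in J$. Put $\lambda=\beta\theta$. Write $Q$ for $Q^\theta$ started from $x$, and $E^Q$ for its expectation. Then
$$P_x(Z_N=y)=e^{\lambda N}\,\frac{H_\theta(x)}{H_\theta(y)}\,Q(Z_N=y).\tag{16}$$
We prove a local central limit theorem under $Q$.

**Central limit theorem.** Put $X_N=(\sqrt{Z_N}-\sqrt y)/\sqrt N$. Fix $t\in\mathbb R$, and define $\theta'$ by $\sqrt{\theta'}=\sqrt\theta+t/\sqrt N$. For large $N$,
$$E^Q\,\frac{H_{\theta'}(Z_N)}{H_\theta(Z_N)}=e^{\beta(\theta'-\theta)N}\,\frac{H_{\theta'}(x)}{H_\theta(x)}.$$
By continuity in $\theta$ and local uniformity in (2), we have, uniformly over integers $z\ge1$,
$$\log\frac{H_{\theta'}(z)}{H_\theta(z)}=\frac{2t\sqrt z}{\sqrt N}+o(1)+O\Big(\frac{\log z}{\sqrt N}\Big).$$
Also $\log Z_N\le C\log N+2|X_N|$. It follows that
$$E^Qe^{2tX_N+\Delta_N}\to e^{\beta t^2},\qquad\text{where }|\Delta_N|\le\delta_N(1+|X_N|)$$
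for a deterministic sequence $\delta_N\to0$.

As $t$ is arbitrary, every exponential moment of $X_N$ is bounded for large $N$. We may therefore drop $\Delta_N$, and $X_N\Rightarrow\mathcal N(0,\beta/2)$. Since $\sqrt y=\beta\sqrt\theta\,N$,
$$(Z_N-y)/N^{3/2}\Rightarrow\mathcal N(0,2\beta^3\theta_*).\tag{17}$$

**Fourier bound.** We claim that for large $N$ and $|\tau|\le\pi/d$,
$$|E^Qe^{i\tau Z_N}|\le e^{-cN^3\tau^2}+Ce^{-cN}.\tag{18}$$
Let $f$ be the generating function of $\xi$, let $f_j$ be its $j$th iterate, and put $z_j=f_j(e^{i\tau})$.

We use the local limit theorem of [KNS, NV2]: under finite variance,
$$P_1(Z_j=dm)\sim d\,(\beta j)^{-2}e^{-dm/(\beta j)}$$
as $j,m\to\infty$ with $m/j$ bounded. Thus $P_1(Z_j=dm)\ge c/j^2$ for $j\le m\le2j$ and large $j$. Let $Z_j'$ be an independent copy of $Z_j$. Keeping only the events on which exactly one copy vanishes,
$$1-|z_j|^2=E_1\big[1-\cos\tau(Z_j-Z_j')\big]\ge\frac c{j^2}\sum_{m=j}^{2j}(1-\cos\tau dm)\ge c\min(j\tau^2,1/j).$$
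Since $|f'(z)|\le1-P(\xi\ne1)(1-|z|)$ on the closed unit disc,
$$|f'(z_j)|\le\exp\big(-c\min(j\tau^2,1/j)\big).\tag{19}$$

Now $E_x[e_l(Z_N)z_0^{Z_N}]=z_0^l\,[s^l]\,f_N(z_0+s)^x$. The formal series $f_N(z_0+s)-z_N$ is the composition of the series $f(z_j+s)-f(z_j)$, for $j=N-1,\dots,0$. Each of these has linear coefficient $f'(z_j)$, and its coefficient of $s^m$ has modulus at most $g_m$. Expanding, taking absolute values and summing against $a_l^\theta$ gives
$$|E^Qe^{i\tau Z_N}|\le E\prod_{n=0}^{N-1}|f'(z_{N-1-n})|^{K_n-R_n}.\tag{20}$$
Here $(K,R)$ is the chain (9) for $a^\theta$, with $P(K_0=k)=a_k^\theta e_k(x)/H_\theta(x)$.

The events $\{R_n=0\}$ are independent, each of probability $e^{-\lambda}$. So, outside an event of probability $Ce^{-cN}$:

- at least $cN$ of the times $n<N/3$ have $R_n\ge1$;
- at least $cN$ of the times $n\in[N/3,2N/3]$ have $R_n=0$.

In that case $\sum_{N/3\le n\le2N/3}(K_n-R_n)\ge cN^2$. Now (19) and (20) prove (18).

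**Conclusion.** Fourier inversion on $d\mathbb Z$, with (17) and (18), gives
$$Q(Z_N=y)\sim\frac d{2\sqrt{\pi\beta^3\theta}\;N^{3/2}}.$$
Since $\sqrt{\theta y}=\lambda N=y/(\beta N)$, formula (2) gives
$$H_\theta(y)\sim\frac{e^{-\theta/2}}{2\sqrt\pi\,\theta}\,(\lambda N)^{1/2-\kappa}e^{2\lambda N}.$$
Substituting both in (16) proves the theorem. ∎

## 6. Proof of Theorem 3

Write $P^N=P_1(\,\cdot\mid Z_N=y_N)$. On the first $n$ generations of the tree, its density with respect to $P_1$ is
$$\frac{P_x(Z_{N-n}=y_N)}{P_1(Z_N=y_N)},\qquad x=Z_n.$$

### The case $0<\theta<\theta_c$

By Theorem 2, the density converges to $e^{-\beta\theta n}H_\theta(x)/H_\theta(1)$. This is the density of $Q^\theta$, so Scheffé's lemma gives the result. The convergence is locally uniform in $\theta$.

For the two remaining cases we use the last crossing of a parabola. Let $Q$ be any subsequential limit of the law of $(Z_n)_{n\ge0}$ under $P^N$, in the compact space $\{0,1,\dots,\infty\}^{\mathbb N}$. It suffices to identify $Q$. Indeed, given $Z_n$, the law of the first $n$ generations of the tree does not depend on $N\ge n$.

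### The case $\theta=0<\theta_c$

Fix $0<\epsilon<\theta_c/2$. We first bound the overshoot. For large $m$ and every attainable $y\le\epsilon\beta^2(m+1)^2$, we claim that
$$P_1\big(Z_m>2\epsilon(\beta m)^2\ \big|\ Z_{m+1}=y\big)\le e^{-cm^2}.\tag{21}$$
By the Chernoff bound $P_x(Z_1\le2x/3)\le e^{-cx}$, the joint probability of the two events is at most $e^{-c_1m^2}$. To bound $P_1(Z_{m+1}=y)$ from below, fix a small $\delta>0$.

- If $y\ge\delta m^2$, Theorem 2 gives the lower bound $e^{-Cm}$.
- If $y<\delta m^2$, choose a multiple $x$ of $d$ in $[\delta m^2,\delta m^2+d)$. Theorem 2 gives $P_1(Z_m=x)\ge e^{-Cm}$. The additive semigroup generated by the support of $\xi$ is generated by finitely many support points, and $y$ is a sum of at most $x$ of them. Hence $P_x(Z_1=y)\ge c_2^{\,x}$, with $c_2>0$ independent of $\delta$.

For small enough $\delta$, both lower bounds eventually exceed $e^{-c_1m^2/2}$. This proves (21).

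Let $T_N$ be the last $m\le N$ with $Z_m>\epsilon(\beta m)^2$. Then $T_N<N$ for large $N$. Put $\vartheta_N=Z_{T_N}/(\beta T_N)^2\in[\epsilon,\infty]$. By (21) and the Markov property,
$$P^N(T_N\ge m_0,\ \vartheta_N>2\epsilon)\le\sum_{m\ge m_0}e^{-cm^2}$$
for large $m_0$. Given $T_N=m$ and $Z_m=z$, the first $m$ generations have law $P_1(\,\cdot\mid Z_m=z)$.

Pass to a further subsequence along which $(T_N,\vartheta_N,Z)$ converges in law to $(T,\vartheta,Z)$, allowing infinite values.

- On $\{T<\infty\}$, we have $Z_n\le\epsilon(\beta n)^2$ for all $n>T$.
- On $\{T=\infty\}$, we have $\vartheta\in[\epsilon,2\epsilon]$. By the first case, $Z$ has conditional law $Q^\vartheta$.

By (4), $\limsup Z_n/(\beta n)^2\le2\epsilon$ holds $Q$-almost surely. As $\epsilon$ is arbitrary, $Z_n=o(n^2)$.

Under $Q$, given a finite value $Z_n=z$, the past has law $P_1(\,\cdot\mid Z_n=z)$. Since $Z_n$ is eventually finite, it is finite for all $n$. Thus $Q$ is the transform by the harmonic function
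$$h(n,z)=Q(Z_n=z)/P_1(Z_n=z).$$
In its representation (3), $c_0=h(1,0)=0$. Since $Z_n=o(n^2)$, we have $c_\infty=0$, and (4) forces $\nu$ to be supported on $\{0\}$. Hence $Q=Q^0$.

### The case $\theta=\infty$ with bounded offspring

Here $\theta_c=\infty$. Fix $L>0$. Let $T_N$ be the last $m\in[1,N]$ with $Z_m\le L(\beta m)^2$, or $0$ if there is none. Again $T_N<N$ for large $N$. Since $Z_{m+1}\le BZ_m$, we have $\vartheta_N\in[L/B,L]$ whenever $T_N\ge1$.

The preceding argument gives $\liminf Z_n/(\beta n)^2\ge L/B$, $Q$-almost surely. As $L$ is arbitrary, $Z_n/n^2\to\infty$. Since $Z_n\le B^n$, the law $Q$ is again a harmonic transform. By (3) and (4), $Q=Q^\infty$. ∎
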